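\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs,paralist}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbf F}
\newcommand{\ff}{\mathbf f}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathtt b}
\newcommand{\cc}{\mathtt c}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
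\newcommand{\cq}{\hfill$\square$}
\newcommand{\heading}[1]{\bigskip\noindent{\large\textbf{#1.}}\ }

\title{\textbf{A short proof of the cube-root limit theorem\\ for random homogeneous systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Duquesne and Shi, and independently Morfe, proved that the logarithm of a balanced random homogeneous system, divided by a multiple of $n^{1/3}$, converges weakly to the law with density $\frac34(1-x^2)\mathbf 1_{\{|x|<1\}}$. The resistance of the critical series-parallel graph and the symmetric hipster random walk are special cases. We give a short, self-contained proof of the full theorem. It rests on two facts: the recursion does not increase the Kolmogorov distance, and the rescaled limit law solves the recursion up to an error $o(1/n)$ in that distance. No barrier functions and no PDE theory are needed. The proof also gives a rate of convergence, which is $O(n^{-1/6})$ for the resistance.
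\end{abstract}

\section{Introduction}

Throughout, $\R_+^*:=(0,\infty)$, $z_+:=\max(z,0)$, and $\|\cdot\|$ is the supremum norm on $\R$. A distribution function is always that of a real-valued random variable (r.v.).

Let $\FF:(\R_+^*)^2\to\R_+^*$ be a random function and let $X_0$ be an $\R_+^*$-valued r.v. We consider the sequence of laws determined by
\begin{equation}\label{rec}
X_{n+1}\overset{\mathrm{law}}{=}\FF(X_n,X_n'),\qquad n\ge0,
\end{equation}
where $X_n$, $X'_n$ and $\FF$ are independent and $X_n'$ is distributed as $X_n$. Our purpose is to give a simple proof of the limit theorem for $\log X_n$ obtained by Chen, Duquesne and Shi \cite{CDS}. We first recall their setting and its two main examples. We then state the theorem and compare our argument with the existing ones.

\heading{The class of random functions}
The following framework is that of \cite{CDS}, where it is attributed to Derrida.

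\begin{definition}\label{classH}{\rm
A continuous function $F:(\R_+^*)^2\to\R_+^*$ belongs to $\mathscr H$ when three conditions are met.
\begin{compactenum}
\item[$(a)$] It is nondecreasing in both variables, and $F(zx,zy)=zF(x,y)$ for all $x,y,z>0$.
\item[$(b)$] One has $F\ge\max$ everywhere, in which case $\ep(F):=1$, or $F\le\min$ everywhere, in which case $\ep(F):=-1$.
\item[$(c)$] For every $x>0$, both $F^*(x,y)$ and $F^*(y,x)$ tend to $x$ as $y\to0$.
\end{compactenum}
Here $F^*:=F$ if $\ep(F)=1$, and $F^*(x,y):=1/F(1/x,1/y)$ if $\ep(F)=-1$. In both cases $F^*$ is continuous, satisfies $(a)$, and $F^*\ge\max$.\cq}
\end{definition}

From now on $\FF$ is a random element of $\mathscr H$, for the Borel $\sigma$-field of locally uniform convergence. It need not be symmetric in its two variables.

\heading{Previous models}
In the next two examples, $\FF^*$ is deterministic and $\ep(\FF)$ is uniform on $\{-1,1\}$.

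\begin{example}\label{exR}{\rm
\emph{(Series-parallel graphs.)} Start with one edge of unit resistance. At each step, replace every edge by two unit edges, in series or in parallel according to independent fair coins. This model is due to Hambly and Jordan \cite{HJ}. The effective resistance $R_n$ between the two initial vertices satisfies \eqref{rec} with $R_0=1$ and $\FF^*(x,y)=x+y$.\cq}
\end{example}

\begin{example}\label{exH}{\rm
\emph{(Symmetric hipster random walk.)} Take two independent copies of an integer-valued r.v.\ $U_n$. If they differ, $U_{n+1}$ is one of them, chosen uniformly. If they agree, $U_{n+1}$ is their common value plus a uniform sign. Then $\ee^{U_n}$ satisfies \eqref{rec} with $\FF^*(x,y)=\max(x,y,\ee\min(x,y))$. Addario-Berry, Cairns, Devroye, Kerriou and Mitchell \cite{hipster} introduced this walk, found the limit law of $n^{-1/3}U_n$, and conjectured that $\log R_n$ behaves in the same way.\cq}
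\end{example}

\heading{Statement of the main result}
We keep the notation of \cite{CDS}. For $F\in\mathscr H$ and $x>0$, let
$$T_F(x):=\inf\{y\in\R: F^*(\ee^{-x},\ee^{-y})<1\}\in[0,\infty),$$
and for $a\ge0$ and $b,\eta>0$, let
$$\Gamma_F^{a,b}:=\int_0^\infty x^aT_F(x)^b\dd x,\qquad \cc(F):=\Gamma_F^{1,1}+\tfrac12\Gamma_F^{0,2},\qquad M_F^{(\eta)}:=\Gamma_F^{1+\eta,1}+\Gamma_F^{0,2+\eta}.$$
The distribution function of a probability density $\psi$ is denoted by $\overline\psi$. The limit density is
$$\bb(u):=\tfrac34(1-u^2)_+,\qquad u\in\R.$$

\begin{theorem}\label{main}
Let $X_0$ be any $\R_+^*$-valued r.v.\ and let $(X_n)_{n\ge0}$ satisfy \eqref{rec}. Suppose that
\begin{equation}\label{hyp}
\PP\big(\FF\notin\{\max,\min\}\big)>0,\qquad \E[\cc(\FF)]<\infty,\qquad \E[\ep(\FF)]=\E\big[\ep(\FF)\Gamma_\FF^{0,1}\big]=0.
\end{equation}
\begin{compactenum}
\item[$(i)$] The constant $c_*:=\frac92\E[\cc(\FF)]$ belongs to $\R_+^*$, and
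$$d_n:=\sup_{y\in\R}\Big|\PP\Big(\frac{\log X_n}{(c_*n)^{1/3}}\le y\Big)-\overline\bb(y)\Big|\underset{n\to\infty}{\longrightarrow}0.$$
\item[$(ii)$] If moreover $\E[M_\FF^{(\eta)}]$ and $\E[|\log X_0|^\eta]$ are finite for some $\eta\in(0,1]$, then $d_n=O\big(n^{-\eta/(3+3\eta)}\big)$.
\end{compactenum}
\end{theorem}

\begin{remark}{\rm
The main theorem of \cite{CDS} is the convergence in $(i)$, with the second condition in \eqref{hyp} replaced by $\E[M_\FF^{(\eta)}]<\infty$ for some $\eta\in(0,1)$. By Lemma \ref{basic} $(ii)$ below, that assumption implies $\E[\cc(\FF)]<\infty$, which in turn implies $\E[\Gamma_\FF^{0,1}]<\infty$. Hence the last expectation in \eqref{hyp} is well defined, and $(i)$ contains the theorem of \cite{CDS}. For symmetric $\FF$, Morfe \cite{Morfe} had already proved $(i)$ under \eqref{hyp}. Part $(ii)$ is a by-product of the proof, and we do not know of an earlier rate.\cq}
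\end{remark}

\begin{example}{\rm
In Example \ref{exR}, $T_\FF(x)=-\log(1-\ee^{-x})$ and $\Gamma_\FF^{1,1}=\frac12\Gamma_\FF^{0,2}=\zeta(3)$, so $c_*=9\zeta(3)$. In Example \ref{exH}, $T_\FF=\mathbf 1_{(0,1]}$, so $c_*=\frac92$. In both cases $M_\FF^{(1)}$ is a finite constant. Thus $d_n=O(n^{-1/6})$ for the resistance, and also for the hipster walk when $U_0$ is integrable.\cq}
\end{example}

\heading{Earlier proofs and the present one}
Set $\ff(x,y):=\log\FF(\ee^x,\ee^y)$. For a distribution function $H$, define
\begin{equation}\label{Phi}
\Phi H(v):=\PP\big(\ff(Y,Y')\le v\big),\qquad v\in\R,
\end{equation}
where $Y,Y',\FF$ are independent and $Y,Y'$ have distribution function $H$. If $H_n$ is the distribution function of $\log X_n$, then \eqref{rec} reads $H_{n+1}=\Phi H_n$.

We know of two proofs of the limit theorem, and both rely on the fact that $\Phi$ preserves order. Following Auffinger and Cable \cite{AC}, the authors of \cite{CDS} build barriers by truncating and gluing parabolas. The one-step error of a barrier must have the right sign at every point, which requires delicate estimates near the ends of its support. (Barriers are also used in \cite{DHLZ} for the near-critical resistance.) Morfe \cite{Morfe}, building on Addario-Berry, Beckman and Lin \cite{ABL}, extends the Barles--Souganidis theorem \cite{BS} to schemes acting on distribution functions, and combines it with uniqueness results for discontinuous viscosity solutions. His method also covers the $n^{1/2}$ regime and a critical window, which we do not treat.

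Here we compare $H_n$ directly with the unmodified profile $B_n(v):=\overline\bb(v/(c_*n)^{1/3})$, in two steps.

\smallskip
\noindent$-$ We have $\|\Phi B_n-B_{n+1}\|=o(1/n)$ (Proposition \ref{onestep}). Although $\bb$ has corners at $\pm1$, the map $\Phi$ is quadratic and $\bb^2$ has a Lipschitz derivative on all of $\R$. So one Taylor expansion covers the whole line.

\smallskip
\noindent$-$ An inequality $H\le K(\cdot+h)+\delta$ is preserved by $\Phi$, \emph{with the same $h$ and $\delta$} (Proposition \ref{compare}). So the one-step errors merely add up, and their sign is irrelevant.

\smallskip
Several ingredients come from earlier work. Lemmas \ref{basic} and \ref{formula} are elementary facts found in \cite[Sections 2.1 and 2.2]{CDS}, and we prove them again. The closest antecedent of Proposition \ref{compare} is the coupling lemma \cite[Lemma 4.1]{hipster}, which expresses the same property for hipster walks. The atom at $-\infty$ of the barriers in \cite{CDS} plays a role similar to that of $\delta$. The proposition is also in the spirit of Crandall and Tartar \cite{CT}, and we prove it by Lindeberg's replacement of one variable at a time \cite{Lin}. Deducing convergence from stability and consistency goes back to Lax and Richtmyer \cite{LR}. Starting the explicit profile at a small positive time and then sandwiching the initial law is done in \cite{hipster,ABL}. Our contribution is the observation that the two steps above hold in the supremum norm for every system satisfying \eqref{hyp}, and that they suffice.

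\heading{Organization of the paper}
Section \ref{prelim} estimates the one-step error. Section \ref{proofsec} contains the comparison inequality and the proof of Theorem \ref{main}. No result of the papers cited above is used.

\section{Preliminary estimates}\label{prelim}

\subsection{Basic properties of functions of $\mathscr H$}

All the constants in the theorem are moments of the planar set
$$A_F:=\big\{(x,y)\in(\R_+^*)^2: F^*(\ee^{-x},\ee^{-y})\ge1\big\}.$$

\begin{lemma}\label{basic}
Let $F\in\mathscr H$ and $\eta\in(0,1]$.
\begin{compactenum}
\item[$(i)$] The area of $A_F$ is $\Gamma_F^{0,1}$. Moreover,
$$\iint_{A_F}(x+y)\dd x\dd y=\cc(F)\qquad\text{and}\qquad\iint_{A_F}(x+y)^{1+\eta}\dd x\dd y\le2M_F^{(\eta)}.$$
\item[$(ii)$] $\Gamma_F^{0,1}\le\frac12+\cc(F)$ and $\cc(F)\le\frac12+2M_F^{(\eta)}$.
\item[$(iii)$] If $F\notin\{\max,\min\}$, then $\cc(F)>0$.
\end{compactenum}
\end{lemma}

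\pf Since $y\mapsto F^*(\ee^{-x},\ee^{-y})$ is continuous and nonincreasing, $A_F=\{(x,y):x>0,\ 0<y\le T_F(x)\}$. Hence $\Gamma_F^{a,b}=b\iint_{A_F}x^ay^{b-1}\dd x\dd y$. Together with $(x+y)^{1+\eta}\le2(x^{1+\eta}+y^{1+\eta})$, this gives $(i)$.

For $(ii)$, split the integrals according to whether $x+y\le1$, which defines a triangle of area $\frac12$.

For $(iii)$, choose $p,q>0$ such that $z:=F^*(p,q)>\max(p,q)$. Then $F^*(p/z,q/z)=1$, so $A_F$ contains the rectangle $(0,\log(z/p)]\times(0,\log(z/q)]$.\cqfd

In the rest of the paper we assume \eqref{hyp}. By Lemma \ref{basic}, $c_*\in\R_+^*$ and $\E[\Gamma_\FF^{0,1}]<\infty$. For $t>0$ we set
$$\omega(t):=\E\Big[\iint_{A_\FF}(x+y)\min\Big(1,\frac{x+y}t\Big)\dd x\dd y\Big].$$
This function is nonincreasing. Dominated convergence and the inequality $\min(1,z)\le z^\eta$ give, respectively,
\begin{equation}\label{omega}
\lim_{t\to\infty}\omega(t)=0\qquad\text{and}\qquad\omega(t)\le2\,\E\big[M_\FF^{(\eta)}\big]\,t^{-\eta}\quad\text{for }\eta\in(0,1].
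\end{equation}

\subsection{The action of $\Phi$ on a law with a density}

\begin{lemma}\label{formula}
Let $\psi$ be a bounded continuous probability density, and write $\ep=\ep(\FF)$. For all $v\in\R$,
$$\Phi\overline\psi(v)=\overline\psi(v)-\E\Big[\ep\iint_{A_\FF}\psi(v-\ep x)\,\psi(v-\ep y)\dd x\dd y\Big].$$
\end{lemma}

\pf Let $Y,Y'$ be as in \eqref{Phi}, with density $\psi$, and let $J(v)$ be the double integral above. Almost surely $A_\FF$ has finite area, so $J$ is continuous. By homogeneity, $\ff(Y,Y')-v=\log\FF(\ee^{Y-v},\ee^{Y'-v})$.

If $\ep=1$, then $\ff(Y,Y')<v$ if and only if $\max(Y,Y')<v$ and $(v-Y,v-Y')\notin A_\FF$. Hence
$$\PP\big(\ff(Y,Y')<v\,\big|\,\FF\big)=\overline\psi(v)^2-J(v).$$
The right-hand side is continuous in $v$, so the same formula holds with $\le v$ in place of $<v$.

If $\ep=-1$, then $\ff(Y,Y')>v$ if and only if $\min(Y,Y')>v$ and $(Y-v,Y'-v)\notin A_\FF$. Hence
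$$\PP\big(\ff(Y,Y')\le v\,\big|\,\FF\big)=1-\big(1-\overline\psi(v)\big)^2+J(v).$$
Each case has probability $\frac12$, and the lemma follows by taking expectations.\cqfd

\subsection{Estimates on quadratic Beta densities}

Set $g(u):=u\,\bb(u)$. The functions $\bb$ and $g$ vanish outside $(-1,1)$, are bounded by $1$ in absolute value, and are $\frac32$-Lipschitz on $\R$. The function $\bb^2$ is $C^1$ on $\R$, with $(\bb^2)'=-3g$.

\begin{lemma}\label{taylor}
For all $u\in\R$, $x,y\ge0$ and $\ep\in\{-1,1\}$,
$$\big|\bb(u-\ep x)\,\bb(u-\ep y)-\bb(u)^2-\tfrac32\ep(x+y)g(u)\big|\le3(x+y)\min(1,x+y).$$
\end{lemma}

\pf The left-hand side is at most $1+\frac32(x+y)$, which settles the case $x+y\ge1$. In the other case, put $p:=\bb(u-\ep x)$ and $q:=\bb(u-\ep y)$. Since $(\bb^2)'=-3g$ is $\frac92$-Lipschitz,
$$|p^2-\bb(u)^2-3\ep xg(u)|\le\tfrac94x^2\qquad\text{and}\qquad|q^2-\bb(u)^2-3\ep yg(u)|\le\tfrac94y^2.$$
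Also $(p-q)^2\le\frac94(x-y)^2$. As $pq=\frac12(p^2+q^2)-\frac12(p-q)^2$, the left-hand side is at most $\frac98(x^2+y^2)+\frac98(x-y)^2\le3(x+y)^2$.\cqfd

For real $s>0$ we set
$$t_s:=(c_*s)^{1/3}\qquad\text{and}\qquad B_s(v):=\overline\bb(v/t_s),\quad v\in\R.$$
Thus $B_s$ has density $t_s^{-1}\bb(\cdot/t_s)$, which is supported in $[-t_s,t_s]$, and
\begin{equation}\label{dB}
\partial_sB_s(v)=-\frac{g(v/t_s)}{3s}.
\end{equation}

\begin{proposition}\label{onestep}
For every integer $n\ge1$,
$$r_n:=\|\Phi B_n-B_{n+1}\|\le\frac{3\,\omega(t_n)}{c_*n}+\frac1{n^2}.$$
\end{proposition}

\pf Fix $v\in\R$ and write $t=t_n$, $u=v/t$ and $\ep=\ep(\FF)$. By Lemma \ref{formula},
$$B_n(v)-\Phi B_n(v)=\frac1{t^2}\,\E\Big[\ep\iint_{A_\FF}\bb\Big(u-\frac{\ep x}t\Big)\,\bb\Big(u-\frac{\ep y}t\Big)\dd x\dd y\Big].$$
Apply Lemma \ref{taylor} to $(x/t,y/t)$ and integrate using Lemma \ref{basic} $(i)$. Up to an error of at most $3\omega(t)/t^3$, the right-hand side equals
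$$\frac{\bb(u)^2}{t^2}\,\E\big[\ep\,\Gamma_\FF^{0,1}\big]+\frac{3g(u)}{2t^3}\,\E[\cc(\FF)].$$
The first term vanishes by \eqref{hyp}. The second one is $g(u)/(3n)$, because $t^3=c_*n=\frac92\E[\cc(\FF)]\,n$. Therefore
\begin{equation}\label{space}
\Big|\Phi B_n(v)-B_n(v)+\frac{g(u)}{3n}\Big|\le\frac{3\,\omega(t_n)}{c_*n}.
\end{equation}

Next, the right-hand side of \eqref{dB} is continuous and piecewise $C^1$ in $s$. With $w=v/t_s$, its derivative is $g(w)/(3s^2)+wg'(w)/(9s^2)$ whenever $|w|\ne1$. This is at most $s^{-2}$ in absolute value, since $|g(w)|\le1$ and $|wg'(w)|\le\frac32$. Integrating \eqref{dB} over $[n,n+1]$, we obtain
\begin{equation}\label{time}
\Big|B_{n+1}(v)-B_n(v)+\frac{g(u)}{3n}\Big|\le\frac1{n^2}.
\end{equation}
The proposition follows from \eqref{space} and \eqref{time}.\cqfd

\section{Proof of the main result}\label{proofsec}

\subsection{A general comparison inequality}

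Since $\ff$ has two arguments, one might expect $\Phi$ to double an error on the distribution function. It does not, because with probability $\frac12$ one argument and the sign $\ep(\FF)$ already decide whether $\ff\le v$.

\begin{proposition}\label{compare}
Let $H,K$ be distribution functions, let $h\in\R$ and let $\delta\ge0$. If $H(v)\le K(v+h)+\delta$ for all $v\in\R$, then $\Phi H(v)\le\Phi K(v+h)+\delta$ for all $v\in\R$.
\end{proposition}

\pf Since $\ff(x-h,y-h)=\ff(x,y)-h$, the map $\Phi$ commutes with translations. We may therefore assume that $h=0$. Let $Y,Y'$ have distribution function $H$ and let $Z,Z'$ have distribution function $K$, with $Y,Y',Z,Z',\FF$ independent. Fix $v\in\R$ and consider
$$I:=\{x\in\R:\ff(x,Y')\le v\}\qquad\text{and}\qquad D:=\PP(Y\in I\,|\,\FF,Y')-\PP(Z\in I\,|\,\FF,Y').$$
As $\ff(\cdot,Y')$ is continuous and nondecreasing, $I$ is $\emptyset$, $\R$ or a half-line $(-\infty,w]$. In the first two cases $D=0$, and in the third $D=H(w)-K(w)\le\delta$.

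By Definition \ref{classH} $(b)$, we have $I=\emptyset$ on the event $\{\ep(\FF)=1,\ Y'>v\}$ and $I=\R$ on the event $\{\ep(\FF)=-1,\ Y'\le v\}$. These disjoint events have total probability $\frac12\PP(Y'>v)+\frac12\PP(Y'\le v)=\frac12$. Hence
$$\PP\big(\ff(Y,Y')\le v\big)-\PP\big(\ff(Z,Y')\le v\big)=\E[D]\le\tfrac12\delta.$$
The same argument, applied conditionally on $(\FF,Z)$ to the set $\{y\in\R:\ff(Z,y)\le v\}$, gives
$$\PP\big(\ff(Z,Y')\le v\big)-\PP\big(\ff(Z,Z')\le v\big)\le\tfrac12\delta.$$
Adding the two inequalities, we get $\Phi H(v)-\Phi K(v)\le\delta$.\cqfd

\subsection{Proof of Theorem \ref{main}}

We saw after Lemma \ref{basic} that $c_*\in\R_+^*$. Recall that $H_n$ is the distribution function of $\log X_n$, so that $d_n=\|H_n-B_n\|$. Fix an integer $m\ge1$ and set
$$\delta_n:=\PP\big(|\log X_0|>t_m\big)+\sum_{m\le k<m+n}r_k,\qquad n\ge0.$$
We claim that for all $n\ge0$ and all $v\in\R$,
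\begin{equation}\label{sandwich}
B_{m+n}(v-2t_m)-\delta_n\le H_n(v)\le B_{m+n}(v+2t_m)+\delta_n.
\end{equation}
Let $n=0$. The upper bound holds because $B_m(v+2t_m)=1$ if $v\ge-t_m$, and $H_0(v)\le\delta_0$ otherwise. The lower bound holds because $B_m(v-2t_m)=0$ if $v\le t_m$, and $H_0(v)\ge1-\delta_0$ otherwise. Now suppose that \eqref{sandwich} holds for some $n$. Proposition \ref{compare}, applied with $h=2t_m$ to the pairs $(B_{m+n},H_n)$ and $(H_n,B_{m+n})$, gives
$$\Phi B_{m+n}(v-2t_m)-\delta_n\le H_{n+1}(v)\le\Phi B_{m+n}(v+2t_m)+\delta_n.$$
Since $\|\Phi B_{m+n}-B_{m+n+1}\|=r_{m+n}=\delta_{n+1}-\delta_n$, this proves \eqref{sandwich} for $n+1$.

Let $n\ge m$. The density of $B_{m+n}$ is at most $3/(4t_n)$, so a shift by $2t_m$ changes $B_{m+n}$ by at most $\frac32(m/n)^{1/3}$. By \eqref{dB}, $\|B_{m+n}-B_n\|\le m/(3n)\le\frac13(m/n)^{1/3}$. Thus \eqref{sandwich} yields, for all integers $1\le m\le n$,
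\begin{equation}\label{final}
d_n\le2\Big(\frac mn\Big)^{1/3}+\PP\big(|\log X_0|>t_m\big)+\sum_{m\le k<m+n}r_k.
\end{equation}

\noindent\textbf{Proof of $(i)$.} Fix $\gamma\in(0,1)$ and take $m=\lceil\gamma n\rceil$. As $n\to\infty$, the probability in \eqref{final} tends to $0$. The sum has $n\le m/\gamma$ terms. By Proposition \ref{onestep} and the monotonicity of $\omega$, it is at most
$$\frac1\gamma\Big(\frac{3\,\omega(t_m)}{c_*}+\frac1m\Big),$$
which tends to $0$ by \eqref{omega}. Hence $\limsup_{n\to\infty}d_n\le2\gamma^{1/3}$. Since $\gamma$ is arbitrary, $d_n\to0$.

\medskip
\noindent\textbf{Proof of $(ii)$.} Proposition \ref{onestep} and \eqref{omega} now give $r_k=O(k^{-1-\eta/3})$, and Markov's inequality gives $\PP(|\log X_0|>t_m)=O(m^{-\eta/3})$. By \eqref{final}, there is a constant $C$ such that $d_n\le2(m/n)^{1/3}+Cm^{-\eta/3}$ for all $1\le m\le n$. The choice $m=\lceil n^{1/(1+\eta)}\rceil$ gives $d_n=O(n^{-\eta/(3+3\eta)})$.\cqfd

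\end{document}
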